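\documentclass{article}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{amsfonts,amsthm,amsmath,times,fullpage}

\title{Optimal Bicriteria Bounds for Weakly Supermodular Minimization\\ and Sparse Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Boutsidis, Liberty and Sviridenko showed that $\lceil \alpha k\ln(\rho/\eps)\rceil$ greedy steps turn a $\rho$-approximate minimizer of a weakly-$\alpha$-supermodular function into a $(1+\eps)$-approximate one.
This paper determines what can replace the logarithm.
For functions given by a value oracle, the optimal factor is $\ln((\rho-1)/\eps)$.
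For sparse multiple linear regression with independent columns, it is $\theta=\frac{\rho-1-\eps}{(1+\eps)(\rho-1)}\le 1$.
Explicitly, adding $\lceil k\max\{1,\alpha\theta\}\rceil+1$ columns suffices, and every factor $1\le\beta<\alpha\theta$ in front of $k$ is NP-hard.
In particular, $\lceil\alpha k\rceil+1$ columns match the best $k$ columns.
We also give an optimal tradeoff for convex losses under sparse eigenvalue conditions, and logarithm-free bounds for arbitrary matrices.
\end{abstract}

\section{Introduction}
Let $f:2^{[n]}\to\R_+$ be non-increasing and let $S^*$ minimize $f$ over sets of at most $k$ elements.
Finding $S^*$ is usually intractable, so one looks for a somewhat larger set whose value is close to $f(S^*)$.
Boutsidis, Liberty and Sviridenko \cite{BLS} gave a general way to do this.
If $f$ is weakly-$\alpha$-supermodular and $f(S_0)\le\rho f(S^*)$, then greedily adding $\lceil\alpha k\ln(\rho/\eps)\rceil$ elements to $S_0$ reaches the value $(1+\eps)f(S^*)$.

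We ask how many elements are really needed.
Section~\ref{sec:weak} shows that for the class as a whole the answer is $(1+o(1))\alpha k\ln((\rho-1)/\eps)$.
A substantial improvement must therefore use more about $f$.

All the examples with $\alpha>1$ in \cite{BLS} are instances of Sparse Multiple Linear Regression (SMLR).
For a matrix $X$ with independent unit columns, their parameter is $\alpha=\|X^+\|_2^2$.
Our main result, in Section~\ref{sec:smlr}, replaces $\ln(\rho/\eps)$ for these functions by
\begin{equation}\label{eq:theta}
\theta_{\rho,\eps}=\frac{\rho-1-\eps}{(1+\eps)(\rho-1)}\le\frac1{1+\eps}\ .
\end{equation}
Section~\ref{sec:hard} shows that this is optimal unless $\mathrm{P}=\mathrm{NP}$, for all $\alpha,\rho,\eps$ with $\alpha\theta_{\rho,\eps}>1$.

Bounds without a logarithm were known for a single response vector, with larger factors.
Axiotis and Sviridenko \cite{AS21} use $(12\tilde\kappa+6)k$ columns, where $\tilde\kappa$ is between one and two times the inverse of a sparse eigenvalue; see also \cite{AS22}.
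Liu and Barber \cite{LB} use $(2\kappa-1)k$ columns, where the restricted condition number $\kappa$ also involves the largest sparse eigenvalue and can be far greater than $\tilde\kappa$.
Lin, Mirrokni and Woodruff \cite{LMW} rule out $O(\kappa^{1-\gamma}k)$ columns under the Small-Set Expansion Hypothesis.
In Section~\ref{sec:sparse} we give a tradeoff for general convex losses that improves on the factors of \cite{AS21,LB}, and we prove that it is optimal in the oracle model.

Our algorithm runs in the opposite direction from greedy extension.
It finds a dense solution of a relaxation and then greedily deletes one column at a time.
Section~\ref{sec:elim} bounds the total cost of the deletions.

Section~\ref{sec:dep} treats matrices with dependent columns, under the parameter $\alpha$ of \cite{BLS}.
The logarithm disappears there too, but we do not obtain the sharp factor.
We prove $4\alpha$ for one response vector and $\alpha^2$ for several.

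\section{Weakly Supermodular Set Functions}\label{sec:weak}
\begin{definition}[\cite{BLS}]
A non-increasing $f:2^{[n]}\to\R_+$ is weakly-$\alpha$-supermodular if for all $S$ and all $T\not\subseteq S$
\[
f(S)-f(S\cup T)\le\alpha\,|T\setminus S|\max_{i\in T\setminus S}[f(S)-f(S\cup\{i\})]\ .
\]
\end{definition}
The analysis in \cite{BLS} shows that each greedy step multiplies the gap to $f(S^*)$ by at most $1-1/\alpha k$.
So $\lceil\alpha k\ln((\rho-1)/\eps)\rceil$ steps suffice.
We match this by hiding a random optimum, a method that goes back to Nemhauser and Wolsey \cite{NW}.
Related lower bounds for maximization appear in \cite{HFWK,FK}.

\begin{lemma}\label{lem:hide}
Fix $C,c>0$, let $n=k^2$, and let $O$ be a uniformly random $k$-subset of $[n]$.
Given any $2^k+1$ sets of size at most $Ck$, with probability $1-o(1)$ each of them meets $O$ in at most $ck$ elements.
\end{lemma}
\begin{proof}
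For $k\ge C$, one set fails with probability at most $2^k(C/k)^{ck}$. Take a union bound.
\end{proof}

\begin{theorem}\label{thm:oracle}
Fix $\alpha\ge1$, $\eps>0$, $\rho>1+\eps$ and $\delta\in(0,1)$, and let $\Lambda=\ln((\rho-1)/\eps)$.
For large $k$ there is a distribution over weakly-$\alpha$-supermodular functions on $[k^2]$ with $f(\emptyset)\le\rho f(S^*)$ and the following property.
Any algorithm that makes at most $2^k$ value queries and outputs $S$ with $|S|\le(1-\delta)\alpha k\Lambda$ has $f(S)>(1+\eps)f(S^*)$ with probability $1-o(1)$.
\end{theorem}
\begin{proof}
Let $h=\lfloor\delta k/2\rfloor$ and $q=1-\frac1{\alpha(k-h)}$.
Put $\phi(j)=q^j$ for $j\le h$ and $\phi(j)=q^h\frac{k-j}{k-h}$ for $h\le j\le k$.
Fix $0<\zeta<e^{-\Lambda(1-\delta)/(1-\delta/2)}-e^{-\Lambda}$. With $O$ as in Lemma~\ref{lem:hide}, define
\[
g(S)=q^{|S\setminus O|}\phi(|S\cap O|),\qquad f(S)=1+(\rho-1)(g(S)-\zeta)_+\ .
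\]
Then $f(S^*)=f(O)=1$ and $f(\emptyset)\le\rho$.

The decrement $\phi(j)-\phi(j+1)$ equals $q^j(1-q)$ for $j<h$ and $\alpha q^h(1-q)$ afterwards.
So the gain in $g$ from an element grows by a factor of at most $\alpha$ when the set grows.
Adding the elements of $T\setminus S$ one at a time shows that $g$ is weakly-$\alpha$-supermodular.
Passing to $(g-\zeta)_+$ caps every gain at $S$ by the same number $(g(S)-\zeta)_+$, which preserves the property.

Let $f_0(S)=1+(\rho-1)(q^{|S|}-\zeta)_+$.
Clearly $f(S)=f_0(S)$ when $|S\cap O|\le h$.
Bernoulli's inequality gives $g(S)\le q^{|S|}$, so also $f(S)=f_0(S)=1$ when $|S|\ge\alpha k\ln(1/\zeta)$.
Fix the random bits of the algorithm and run it on $f_0$.
Its queries and output do not depend on $O$, so by Lemma~\ref{lem:hide} the two functions agree on all of them with probability $1-o(1)$.
In that event the algorithm returns the same $S$ on $f$.
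For large $k$ we have $q^{|S|}>e^{-\Lambda}+\zeta$, and hence $f(S)>1+\eps$.
\end{proof}

\section{Greedy Elimination Algorithm}\label{sec:elim}
We now work with matrices $W\in\R^{n\times\ell}$, with rows $w_i$ of norm $a_i$.
Unmarked matrix norms are Frobenius norms.
We call $W$ \emph{$s$-sparse} if it has at most $s$ nonzero rows.
Running times count arithmetic operations, square roots, and evaluations of the loss and its gradient.

\begin{definition}
A \emph{normalized loss} is a convex $C^2$ function $L:\R^{n\times\ell}\to\R$ such that $H=\frac12\nabla^2L$ satisfies $\ip{\Delta}{H\Delta}\le\|\Delta\|^2$ at every point and for every $1$-sparse $\Delta$.
\end{definition}
The main example is $\|XW-Y\|^2$, where the columns of $X$ have norm at most $1$.

\begin{definition}
Let $W$ have $N$ nonzero rows.
For real $0<x<N$ let $\tau_x=\tau_x(W)$ be the unique solution $\tau>0$ of $\sum_i\min\{1,a_i/\tau\}=x$.
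For $x\ge N$ let $\tau_x=0$. Put $V_x(W)=\sum_ia_i(\tau_x-a_i)_+$.
\end{definition}
The quantity $\|W\|^2+V_k(W)$ is the squared $k$-support norm \cite{AFS} of the vector of row norms.

\begin{lemma}\label{lem:V}
The functions $\tau_x$, $x\tau_x$ and $xV_x$ are non-increasing in $x$. Moreover, $V_x=\int_x^\infty\tau_z^2\,dz\le x\tau_x^2$.
\end{lemma}
\begin{proof}
Clearly $\tau_x$ is non-increasing, and hence so is $x\tau_x=\sum_i\min\{\tau_x,a_i\}$.
Consider an interval on which the set $\{i:a_i<\tau_x\}$ is fixed, and let $A$ be the total norm of these rows.
There $x=\text{const}+A/\tau_x$ and $V_x=A\tau_x-\text{const}$, so $dV_x/dx=-\tau_x^2$.
Since $V_x$ is continuous and tends to $0$ as $x\uparrow N$, the integral formula follows.
It can be rewritten as $xV_x=\int_1^\infty(xz\,\tau_{xz})^2z^{-2}dz$, which gives the remaining claims.
\end{proof}

Algorithm~\ref{alg} derandomizes the elimination sampling scheme of Till\'e \cite{Tille}.
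The same thresholds appear in \cite{Barnes}, and the analysis is a version of Maurey's argument \cite{Pisier} without replacement.

\begin{algorithm}[h!]
\begin{algorithmic}
\STATE {\bf input:} normalized loss $L$, matrix $W$, integer $s\ge2$
\WHILE{$W$ has $N>s$ nonzero rows}
\STATE $\tau\gets\tau_{N-1}(W)$ and $I\gets\{i:0<a_i<\tau\}$
\STATE $B\gets W$ with each row in $I$ rescaled to norm $\tau$
\STATE for $i\in I$, let $B^{(i)}$ be $B$ with row $i$ set to zero
\STATE $W\gets$ a matrix $B^{(i)}$ with the smallest value of $L$
\ENDWHILE
\STATE {\bf output:} $W$
\end{algorithmic}
\caption{Greedy Elimination Algorithm}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:elim}
On input $W$, Algorithm~\ref{alg} outputs an $s$-sparse $\hat W$ with
\[
L(\hat W)\le L(W)+V_{s-1}(W)\qquad\text{and}\qquad\|\hat W\|^2=\|W\|^2+V_s(W)\ .
\]
\end{theorem}
\begin{proof}
Consider one iteration and put $q_i=1-a_i/\tau$ for $i\in I$.
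The definition of $\tau$ gives $\sum_{i\in I}q_i=1$, and comparing rows gives $\sum_{i\in I}q_iB^{(i)}=W$.
Each $B^{(i)}$ differs from $B$ in a single row of norm $\tau$. By normalization and then convexity,
\[
\min_{i\in I}L(B^{(i)})\le\sum_{i\in I}q_iL(B^{(i)})\le L(B)+\ip{\nabla L(B)}{W-B}+\tau^2\le L(W)+\tau^2\ .
\]
The rows in $I$ have total norm $(|I|-1)\tau$ and are replaced by $|I|-1$ rows of norm $\tau$.
So for every $\tau'\ge\tau$ the sums $\sum_i\min\{1,a_i/\tau'\}$ and $\sum_ia_i\max\{a_i,\tau'\}$ do not change.
Consequently $\tau_x$ is preserved for $x<N-1$, and $\|W\|^2+V_x(W)$ is preserved for $x\le N-1$.
The second claim follows because $V_s(\hat W)=0$.
The total increase of $L$ is at most $\sum_{j\ge s}\tau_j^2$, with the thresholds of the input matrix.
By Lemma~\ref{lem:V} this sum is at most $V_{s-1}(W)$.
\end{proof}

Two more facts let us find a good input for Algorithm~\ref{alg}.
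Let $D(W)$ have rows $(\tau_k-a_i)_+w_i/a_i$, and zero rows where $w_i=0$.
Since $\tau_k\le\sum_ia_i$, we have $\|D(W)\|\le n\|W\|$.

\begin{lemma}\label{lem:D}
For every $W$ and every $k$-sparse $W^*$,
\[
\|W^*-W\|^2\ge V_k(W)+2\ip{D(W)}{W^*-W}\ .
\]
\end{lemma}
\begin{proof}
If $N\le k$ the right side is zero. Otherwise write $\tau=\tau_k$ and $D=D(W)$.
The matrix $W+D$ has $N$ rows of norm at least $\tau$, and $W^*$ vanishes on at least $N-k$ of them.
The definition of $\tau$ gives $(N-k)\tau=\sum_{a_i>0}(\tau-a_i)_+$. Hence
\begin{align*}
\|W^*-W\|^2-2\ip{D}{W^*-W}&=\|W^*-W-D\|^2-\|D\|^2\\
&\ge(N-k)\tau^2-\sum_{a_i>0}(\tau-a_i)_+^2=V_k(W)\ .\qedhere
\end{align*}
\end{proof}

The next lemma is the standard guarantee of the ellipsoid method \cite{GLS}. It does not require $\xi$ to be a gradient.

\begin{lemma}\label{lem:ell}
Let $\xi$ map the ball of radius $2R$ in $\R^d$ to vectors of norm at most $G$.
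In time polynomial in $d$ and $\log(2+RG/E)$, one can evaluate $\xi$ at points $W_1,W_2,\dots$ so that every $W^*$ with $\|W^*\|\le R$ satisfies $\ip{\xi(W_j)}{W_j-W^*}\le E$ for some $j$.
\end{lemma}
\begin{proof}
Start from the ball. If the current center lies outside it, make a cut that keeps the ball.
Otherwise call the center $W_j$. Stop if $\xi(W_j)=0$, and else keep $\{Z:\ip{\xi(W_j)}{Z-W_j}\le0\}$.
After $O(d^2\log(2+RG/E))$ steps the ellipsoid has less volume than a ball of radius $\delta=\min\{R,E/G\}$.
So some $Z$ within distance $\delta$ of $W^*$ was discarded at some $W_j$.
Then $\ip{\xi(W_j)}{W_j-W^*}<\ip{\xi(W_j)}{Z-W^*}\le E$.
\end{proof}

\section{Sparse Multiple Linear Regression}\label{sec:smlr}
An instance of SMLR consists of $X\in\R^{m\times n}$, with columns $x_i$ of norm at most $1$, and $Y\in\R^{m\times\ell}$.
The objective is $f(S)=\|Y-X_SX_S^+Y\|^2$.
This is the minimum of $L(W)=\|XW-Y\|^2$ over matrices whose nonzero rows lie in $S$.
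In this section we assume $X^TX\succeq I/\alpha$.
For independent unit columns, the smallest such $\alpha$ is the parameter $\max_{S'}\|X_{S'}^+\|_2^2$ of \cite{BLS}.

We use the relaxation $L(W)+V_k(W)/\alpha$.
It is the known Boolean, or perspective, relaxation, applied after splitting $I/\alpha$ off the Gram matrix.
Other roundings of it, with different guarantees, are studied in \cite{PWE,XD,YL}.

\begin{theorem}\label{thm:main}
Let $f(S_0)>0$ and $E>0$. Let $t\ge k$ be an integer and put $\theta=\min\{1,t/(\alpha k)\}$.
A deterministic algorithm, with running time polynomial in $m,n,\ell$ and $\log(2+\alpha f(S_0)/E)$, finds $S\supseteq S_0$ with $|S|\le|S_0|+t+1$ and
\[
f(S)\le\left(\frac{1-\theta}{f(S_0)}+\frac{\theta}{f(S^*)+E}\right)^{-1}.
\]
In particular, taking $S_0=\emptyset$, one finds $\lceil\alpha k\rceil+1$ columns with $f(S)\le f(S^*)+E$.
\end{theorem}
\begin{proof}
Project $Y$ and the columns outside $S_0$ away from the span of $X_{S_0}$.
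Column norms do not increase.
The projected matrix $\tilde X$ satisfies $\|\tilde Xw\|^2=\min_v\|X_{[n]\setminus S_0}w+X_{S_0}v\|^2\ge\|w\|^2/\alpha$, and the new objective is $T\mapsto f(S_0\cup T)$.
So we may assume $S_0=\emptyset$. Write $f_0=\|Y\|^2$.

Let $W^*$ be an optimal $k$-sparse matrix. Since $\|XW^*\|\le\|Y\|$, it has norm at most $R=\sqrt{\alpha f_0}$.
Put $\xi(W)=\nabla L(W)+\frac2\alpha D(W)$, which has norm $O(nR)$ on the ball of radius $2R$.
By Lemma~\ref{lem:D},
\begin{align*}
L(W^*)&\ge L(W)+\ip{\nabla L(W)}{W^*-W}+\|W^*-W\|^2/\alpha\\
&\ge L(W)+V_k(W)/\alpha+\ip{\xi(W)}{W^*-W}\ .
\end{align*}
So the best of the points produced by Lemma~\ref{lem:ell} satisfies $F:=L(W)+V_k(W)/\alpha\le f(S^*)+E$.

Now run Algorithm~\ref{alg} on $cW$ with $s=t+1$, for a number $c\in[0,1]$ chosen below.
Let $S$ index the nonzero rows of the output.
Theorem~\ref{thm:elim} gives $f(S)\le L(cW)+V_t(cW)$, and Lemma~\ref{lem:V} gives
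\[
V_t(cW)=c^2V_t(W)\le c^2\,\frac kt\,V_k(W)\le\frac{c^2}{\theta}\cdot\frac{V_k(W)}\alpha\ .
\]
If $\theta=1$, take $c=1$ to get $f(S)\le F$. Otherwise, the triangle and Cauchy--Schwarz inequalities give
\[
L(cW)\le\left((1-c)\sqrt{f_0}+c\sqrt{L(W)}\right)^2\le\frac{(1-c)^2f_0}{1-\theta}+\frac{c^2L(W)}\theta\ .
\]
Adding the two bounds and taking $c=\theta f_0/(\theta f_0+(1-\theta)F)$ yields
\[
f(S)\le\frac{(1-c)^2f_0}{1-\theta}+\frac{c^2F}\theta=\frac{f_0F}{\theta f_0+(1-\theta)F}\ .
\]
The last expression is increasing in $F$, which completes the proof.
\end{proof}

For rational input, the values of $f$ are rationals of polynomial length.
An exponentially small $E$ then gives $f(S)\le f(S^*)$ exactly, with $\lceil\alpha k\rceil+1$ columns.
The next statement is the counterpart of the multiplicative theorem of \cite{BLS}.

\begin{theorem}\label{thm:mult}
Let $\eps\ge0$, $\rho>1+\eps$ and $\eta>0$, and suppose $f(S_0)\le\rho f(S^*)$.
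In time polynomial in $m,n,\ell$ and $\log(2+\alpha\rho/\eta)$ one can find $S\supseteq S_0$ with
\[
|S|\le|S_0|+\lceil k\max\{1,\alpha\theta_{\rho,\eps}\}\rceil+1\qquad\text{and}\qquad f(S)\le(1+\eta)(1+\eps)f(S^*)\ .
\]
\end{theorem}
\begin{proof}
We may assume $f(S_0)>0$.
Apply Theorem~\ref{thm:main} with $t=\lceil k\max\{1,\alpha\theta_{\rho,\eps}\}\rceil$ and $E=\eta f(S_0)/\rho\le\eta f(S^*)$.
The function $(1-\theta)/\rho+\theta$ is increasing in $\theta$ and equals $1/(1+\eps)$ at $\theta=\theta_{\rho,\eps}$.
\end{proof}

\section{Hardness of Regression}\label{sec:hard}
We reduce from Label Cover in the following form.
An instance is a $d$-regular bipartite multigraph $(U,\mathcal E)$, alphabets $A$ and $A'$, and a map $\pi_{e,v}:A\to A'$ for each edge $e$ and each endpoint $v$ of $e$.
A labeling $\lambda:U\to A$ satisfies $e=uv$ if $\pi_{e,u}(\lambda(u))=\pi_{e,v}(\lambda(v))$.
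For every $\eta>0$ it is NP-hard to decide whether all edges can be satisfied, or at most an $\eta$ fraction.

This follows from the same gap for biregular projection games \cite{ALMSS,Raz}.
Take two copies of the left side, and join them by one edge for each ordered pair of edges with a common right endpoint.
Soundness is preserved, since each right vertex can take its label from a random neighbor in the second copy.

Like the reduction of \cite{LMW}, ours combines a quadratic form of a graph with a ridge term.
Neither result implies the other, because theirs concerns the larger parameter $\kappa$.

\begin{theorem}\label{thm:hard}
Fix rationals $\alpha>1$, $\eps\ge0$, $\rho>1+\eps$ and $1\le\beta<\alpha\theta_{\rho,\eps}$.
It is NP-hard to find $S$ with $|S|\le\beta k$ and $f(S)\le(1+\eps)f(S^*)$.
This holds for rational instances with $\ell=1$, unit columns, $X^TX\succeq I/\alpha$ and $f(\emptyset)\le\rho f(S^*)$.
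\end{theorem}
\begin{proof}
Put $\mu=1/\alpha$ and $M=(\rho-1)/\alpha$.
The assumption on $\beta$ says that $1/M+\alpha>(1+\eps)(1/M+\beta)$.
So we can fix a rational $0<\gamma<(1-\mu)/3$ with
\begin{equation}\label{eq:gap}
\frac1M+\frac1{\mu+\gamma}>(1+\eps)\left(\frac1M+\frac\beta{1-3\gamma}+\gamma\right).
\end{equation}
Let $h=\lceil4\beta/\gamma^3\rceil$ and $\eta=\gamma^3/(2h^2)$.
Take a Label Cover instance with soundness $\eta$ and let $k=|U|$.
By taking disjoint copies we may assume $k\ge M/\gamma$. Put $\sigma=1-\mu-\gamma-M/k$, which is positive.

There is one variable $w_{v,a}$ for each $(v,a)\in U\times A$.
Write $z_v=\sum_aw_{v,a}$ and $z=\sum_vz_v$. The loss is $L(w)=Q(w)+\frac Mk(z-k)^2$, where
\[
Q(w)=\mu\|w\|^2+\gamma\sum_vz_v^2+\frac\sigma d\sum_{e=uv}\sum_{b\in A'}\Bigg(\sum_{a:\pi_{e,u}(a)=b}w_{u,a}-\sum_{a:\pi_{e,v}(a)=b}w_{v,a}\Bigg)^2.
\]
A square with weight $p/q$ is realized by $pq$ copies of its row scaled by $1/q$.
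So $L(w)=\|Xw-y\|^2$ for a rational instance of polynomial size.
Each column has squared norm $\mu+\gamma+\sigma+M/k=1$, and $X^TX\succeq\mu I$.
We will use the identity
\begin{equation}\label{eq:one}
\min_z\left[\frac{z^2}{ck}+\frac Mk(z-k)^2\right]=\frac k{1/M+c}\qquad(c>0).
\end{equation}
Every $k$-sparse $w$ has $Q(w)\ge z^2/(\alpha k)$.
Hence $f(S^*)\ge k/(1/M+\alpha)=Mk/\rho=f(\emptyset)/\rho$.

Suppose that a labeling satisfies all edges, and give each of its $k$ variables the value $z/k$.
Then $Q=(\mu+\gamma)z^2/k$, so $f(S^*)\le k/(1/M+1/(\mu+\gamma))$.

Suppose instead that no labeling satisfies more than an $\eta$ fraction, and let $|S|\le\beta k$.
Let $S_v$ be the set of labels chosen at $v$.
Call $e=uv$ \emph{matched} if $\pi_{e,u}(S_u)$ and $\pi_{e,v}(S_v)$ intersect.
The vertices with $|S_v|>h$ touch at most a $2\beta/h$ fraction of the edges.
Labeling each vertex at random from $S_v$ satisfies every other matched edge with probability at least $1/h^2$.
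So the fraction of matched edges is at most $2\beta/h+h^2\eta\le\gamma^3$.
Call $v$ \emph{bad} if more than $\gamma d$ of its edges are matched. There are at most $\gamma^2k$ bad vertices.

Let $w$ be supported on $S$, and ignore the vertices with $S_v=\emptyset$.
On an unmatched edge $uv$, each square involves only one endpoint.
The sum over $b$ is therefore at least $z_u^2/|S_u|+z_v^2/|S_v|$.
Also $\|w\|^2\ge\sum_vz_v^2/|S_v|$ and $\mu+\sigma(1-\gamma)\ge1-3\gamma$. Thus
\[
Q(w)\ge\sum_{v\text{ not bad}}\frac{1-3\gamma}{|S_v|}z_v^2+\sum_{v\text{ bad}}\gamma z_v^2\ \ge\ \frac{z^2}{\beta k/(1-3\gamma)+\gamma k}\ ,
\]
where the last step is Cauchy--Schwarz.
By \eqref{eq:one}, $f(S)\ge k/(1/M+\beta/(1-3\gamma)+\gamma)$.
By \eqref{eq:gap}, this exceeds $1+\eps$ times the upper bound on $f(S^*)$ in the satisfiable case.
\end{proof}

\section{Sparse Regression}\label{sec:sparse}
When $X$ has more columns than rows, the usual hypothesis is a bound on its sparse eigenvalues.
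For a normalized loss, let $\mu_q$ be the largest $\mu$ such that $\ip{\Delta}{H\Delta}\ge\mu\|\Delta\|^2$ at every point and for every $q$-sparse $\Delta$.
For least squares, $\mu_q=\min_{|S'|\le q}\lambda_{\min}(X_{S'}^TX_{S'})$.
The next proof passes from sparse to dense directions by sampling, an idea also used by Oliveira \cite{Oliveira}.

\begin{theorem}\label{thm:rsc}
Let $L$ be a normalized loss and let $W^*$ minimize it over $k$-sparse matrices.
Let $k<s\le r$ be integers and let $0<\mu\le\mu_{r+k}$ satisfy
\begin{equation}\label{eq:trade}
\frac1{s-1}+\frac1{r-1}\le\mu\left(\frac1k+\frac1r\right).
\end{equation}
In time polynomial in $n,\ell$ and $\log(2+\|\nabla L(0)\|^2/(\mu E))$ one can find an $s$-sparse $\hat W$ with $L(\hat W)\le L(W^*)+E$.
\end{theorem}
\begin{proof}
Fix any $W$, write $\Delta=W^*-W$, and abbreviate $V_x=V_x(W)$.
By Taylor's formula, $L(W^*)=L(W)+\ip{\nabla L(W)}\Delta+\ip\Delta{\bar H\Delta}$, where $\bar H$ is an average of $H$ along the segment.
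The function
\[
Q(Z)=\ip{W^*-Z}{\bar H(W^*-Z)}+2\mu\ip{W^*}Z
\]
is a normalized loss.
Theorem~\ref{thm:elim} gives an $r$-sparse $Z$ with $Q(Z)\le Q(W)+V_{r-1}$ and $\|Z\|^2=\|W\|^2+V_r$.
Since $W^*-Z$ is $(r+k)$-sparse, $Q(Z)\ge\mu\|W^*\|^2+\mu\|Z\|^2$.
Together these give
\[
\ip\Delta{\bar H\Delta}\ge\mu\|\Delta\|^2+\mu V_r-V_{r-1}\ .
\]
With $\xi(W)=\nabla L(W)+2\mu D(W)$, Lemma~\ref{lem:D} now yields
\begin{equation}\label{eq:key}
L(W^*)\ge L(W)+\mu V_k+\mu V_r-V_{r-1}+\ip{\xi(W)}\Delta\ .
\end{equation}
Let $\omega(x)=\one_{x>s-1}+\one_{x>r-1}-\mu\one_{x>k}-\mu\one_{x>r}$.
Since $\mu\le1$, this function is nonpositive up to $s-1$ and nonnegative afterwards.
Because $x\tau_x$ is non-increasing,
\[
V_{s-1}+V_{r-1}-\mu V_k-\mu V_r=\int_0^\infty\omega(x)\tau_x^2\,dx\le\big((s-1)\tau_{s-1}\big)^2\int_0^\infty\frac{\omega(x)}{x^2}\,dx\le0\ ,
\]
where the last step is \eqref{eq:trade}.
By \eqref{eq:key} and Theorem~\ref{thm:elim}, the output of Algorithm~\ref{alg} on $W$ has loss at most $L(W^*)+\ip{\xi(W)}{W-W^*}$.

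Finally, $L(W^*)\le L(0)$ implies $\|W^*\|\le R:=\|\nabla L(0)\|/\mu$.
Since $H\preceq nI$, we have $\|\xi\|=O(nR)$ on the ball of radius $2R$.
Run Algorithm~\ref{alg} on every point produced by Lemma~\ref{lem:ell} and return the best output.
\end{proof}

Write $\alpha=1/\mu_{r+k}$. For $r=s$, condition \eqref{eq:trade} holds once $s\ge(2\alpha-1)k+2$.
This improves on $(12\tilde\kappa+6)k$ in \cite{AS21}, where $\tilde\kappa\ge\alpha$.
It also removes the largest sparse eigenvalue from the bound $(2\kappa-1)k$ of \cite{LB}.
For $r=cs$ the factor drops to $\alpha+(\alpha-1)/c$ as $k\to\infty$.
Liu and Barber proved their bound optimal among thresholding operators. The tradeoff \eqref{eq:trade} is optimal among all oracle algorithms.

\begin{theorem}\label{thm:rsclow}
Fix rationals $1\le\beta\le\beta'$ and $0<\mu<1$ with $1/\beta+1/\beta'>\mu(1+1/\beta')$.
There is $E>0$ such that the following holds for large $k$ with $s=\beta k$ and $r=\beta'k$ integers.
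For some distribution over normalized losses on $\R^{k^2}$ with $\mu_{r+k}\ge\mu$, any algorithm that evaluates $L$ and its derivatives at no more than $2^k$ points finds an $s$-sparse $w$ with $L(w)\le L(w^*)+E$ with probability only $o(1)$.
Here $w^*$ is the best $k$-sparse vector.
\end{theorem}
\begin{proof}
By assumption we can choose $0<\nu<1/\beta$ with $\mu<(1+\nu\beta')/(1+\beta')$.
Let $\gamma>0$ be a sufficiently small constant and let $M=1+1/\gamma$.
Let $\psi$ be the $C^2$ function that vanishes on $(-\infty,0]$ and has $\psi''(x)=2\min\{1,x/\gamma\}$ for $x\ge0$.
With $O$ as in Lemma~\ref{lem:hide} and $o=\one_O/\sqrt k$, define
\begin{align*}
\chi(w)&=\psi\big(\ip ow-\gamma\sqrt{1+\|w\|^2}\big),\\
L(w)&=(1-2\gamma)\Big[\|w\|^2-(1-\nu)\chi(w)+\tfrac Mk\big(\ip\one w-\sqrt k\big)^2\Big].
\end{align*}
The argument of $\psi$ is at most $\|w\|$, and its gradient is within $\gamma$ of $o$.
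Its Hessian is negative semidefinite with spectral norm at most $\gamma/\sqrt{1+\|w\|^2}$.
Since $0\le\psi'(x)\le2x_+$ and $0\le\psi''\le2$, we get $-\gamma I\preceq\frac12\nabla^2\chi\preceq oo^T+3\gamma I$.
So the diagonal entries of $H$ are at most $1$ when $k\ge M/\gamma$, and
\[
H\succeq(1-2\gamma)\Big[(1-3\gamma)I-(1-\nu)oo^T+\tfrac Mk\one\one^T\Big].
\]
For $3\gamma\le\nu$ this shows that $L$ is convex, and hence normalized.

Let $v$ be supported on a set $T$ of size $r+k$, and let $j=|T\cap O|\le k\le|T|/2$.
The part of $o_T$ orthogonal to $\one_T$ has squared norm $(j-j^2/|T|)/k\le\beta'/(1+\beta')$. Therefore
\[
\ip ov^2\le\left(\sqrt{\tfrac{\beta'}{1+\beta'}}\,\|v\|+\frac{|\ip\one v|}{\sqrt k}\right)^2\le(1+\gamma)\frac{\beta'}{1+\beta'}\|v\|^2+\frac Mk\ip\one v^2 .
\]
This gives $\mu_{r+k}\ge(1+\nu\beta')/(1+\beta')-O(\gamma)\ge\mu$.

Since $\psi(x)\ge(x-\gamma)_+^2$, we have $\chi(o)\ge1-5\gamma$ and $L(o)\le(1-2\gamma)(\nu+5\gamma)$.
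Now let $w$ be $s$-sparse with $\chi(w)=0$, and put $x=\ip\one w/\sqrt k$. Then
\[
L(w)\ge(1-2\gamma)\left[x^2/\beta+M(x-1)^2\right]\ge\frac{1-2\gamma}{\beta+\gamma}\ .
\]
For small $\gamma$ this exceeds $L(o)+E$ for some constant $E>0$.

It remains to show that the algorithm never sees $\chi$.
For a point $w$, let $T(w)$ index its $\lceil4k/\gamma^2\rceil$ largest coordinates in absolute value.
The other coordinates contribute at most $\gamma\|w\|/2$ to $\ip ow$.
So do those in $T(w)$, provided $|T(w)\cap O|\le\gamma^2k/4$, and in that case $\chi$ vanishes near $w$.
Run the algorithm with $\chi$ replaced by zero, and apply Lemma~\ref{lem:hide} to its queries and output as in Theorem~\ref{thm:oracle}.
\end{proof}

The losses in Theorem~\ref{thm:rsclow} are not quadratic.
For least squares with $r=s$, our results place the optimal factor between $\alpha$ and $2\alpha-1$.

\section{Regression with Dependent Columns}\label{sec:dep}
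The bound of \cite{BLS} is stated for every $X$ with unit columns, with $\alpha=\max_{S'}\|X_{S'}^+\|_2^2$.
This number is finite even when the sparse eigenvalues vanish. We now remove the logarithm in this setting.

\begin{lemma}\label{lem:circ}
Every minimal dependent set of columns has at most $\alpha+1$ elements.
Consequently, for every $\ell$ one can find $\lceil\alpha^2k\rceil+1$ columns with $f(S)\le f(S^*)+E$, within the time bound of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Let $\sum_{i\in C}c_ix_i=0$ be a minimal dependency and let $j\in C$ minimize $|c_j|$.
The other columns of $C$ are independent, so $c_j^2=\|\sum_{i\ne j}c_ix_i\|^2\ge(|C|-1)c_j^2/\alpha$.

Now fix a basis $B$ among the columns. Every column is spanned by at most $\lfloor\alpha\rfloor$ elements of $B$.
So some $\lfloor\alpha\rfloor k$ elements of $B$ have value at most $f(S^*)$. Apply Theorem~\ref{thm:main} to $X_B$.
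\end{proof}

For one response vector the dependence on $\alpha$ stays linear.
The inner loop in the proof is reweighted $\ell_1$ minimization \cite{CWB}.

\begin{theorem}\label{thm:dep}
Let $\ell=1$. For every $X$ with unit columns one can find $S$ with $|S|\le\lceil4\alpha k\rceil+3$ and $f(S)\le f(S^*)+E$.
The algorithm uses a number of operations and linear programs that is polynomial in $m,n$ and $\log(2+\alpha\|y\|^2/E)$.
\end{theorem}
\begin{proof}
Put $t=\lceil4\alpha k\rceil+2$ and $\Gamma=t-1-(\alpha+1)k$, so that $\Gamma^2\ge\alpha kt$.
Assume $t<n$, since otherwise we return all columns.
We may take the columns of $S^*$ to be independent. Let $u^*$ be the projection of $y$ on their span.
We apply Lemma~\ref{lem:ell} in the column space of $X$, with $R=\|y\|$ and accuracy $E/2$.

Given a point $u$, write $u=Xw$ with $\supp(w)$ independent.
Let $\tau=\tau_t(w)$ and $b_i=\max\{|w_i|,\tau\}$.
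If $t\tau^2\le E/2$, stop and set $z=0$.
Otherwise solve the linear program
\[
\min\Big\{\sum_i|w'_i|/b_i\ :\ Xw'=u\Big\},
\]
in which $w$ itself has value $t$.
If the optimum is at most $t-1$, replace $w$ by a basic optimal solution and repeat.
If not, stop and take a dual optimum $z$ in the column space.
It satisfies $|\ip z{x_i}|\le1/b_i$ for all $i$ and $\ip zu\ge t-1$.

To bound the number of rounds, let $\phi(x)=x$ for $x\le1$ and $\phi(x)=1+\ln x$ for $x>1$.
Let $\Psi(w)=\inf_{\tau>0}[\sum_i\phi(|w_i|/\tau)+t\ln\tau]$.
When $\tau_t(w)>0$ the infimum is attained there, so $\Psi(w)\ge t\ln\tau_t(w)$.
By concavity of $\phi$, each replacement lowers $\Psi$ by at least $1$.
Initially $\Psi\le1+t\ln\|w\|_1$, and $\|w\|_1\le\sqrt{\alpha n}\,\|u\|$.
So the loop ends after $O(t\log(2+\alpha n\|u\|^2/E))$ rounds.

Suppose the loop ends with a dual optimum. We claim that
\begin{equation}\label{eq:claim}
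\ip z{u-u^*}\ge\Gamma-\sqrt{\alpha k}\,\|u-u^*\|/\tau\ .
\end{equation}
Let $T=\supp(w)\setminus S^*$.
Choose $T'\subseteq T$ so that $\{x_j\}_{j\in S^*}\cup\{w_ix_i\}_{i\in T'}$ is a basis of maximum volume for the span of the columns in $S^*\cup T$.
Since $\supp(w)$ is independent, $|\supp(w)\setminus T'|\le k$.
For $p\in T\setminus T'$, let $c_{pi}$ be the coefficient of $w_ix_i$ when $w_px_p$ is written in this basis.
Maximality gives $|c_{pi}|\le1$, and by Lemma~\ref{lem:circ} at most $\alpha$ of these are nonzero for each $p$. Thus
\[
u-u^*=\sum_{j\in S^*}\delta_jx_j+\sum_{i\in T'}w_ix_i+\sum_{p\in T\setminus T'}\sum_{i\in T'}c_{pi}w_ix_i
\]
for some $\delta$. Independence gives $\|\delta\|\le\sqrt\alpha\,\|u-u^*\|$.
We have $|\ip z{x_j}|\le1/\tau$ and $|\ip z{w_ix_i}|\le1$.
So the inner products of $z$ with the three sums are at least $-\sqrt k\|\delta\|/\tau$, $t-1-k$ and $-\alpha k$ respectively.
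This proves \eqref{eq:claim}.

Put $\lambda=\Gamma\tau^2/(\alpha k)$. Completing the square in \eqref{eq:claim} gives
\[
\|u-u^*\|^2+2\lambda\ip z{u-u^*}\ge\Gamma^2\tau^2/(\alpha k)\ge t\tau^2 .
\]
Let $\xi(u)=2(u-y)+2\lambda z$. Its norm is $O(\alpha nR)$, because $\|z\|\le\sqrt{\alpha n}/\tau$ and $\tau\le\|w\|_1$.
In both stopping cases,
\[
\|u-y\|^2+t\tau^2\le f(S^*)+\ip{\xi(u)}{u-u^*}+E/2\ .
\]
By Theorem~\ref{thm:elim} and Lemma~\ref{lem:V}, Algorithm~\ref{alg} turns $w$ into a $(t+1)$-sparse vector whose loss is at most the left side.
The best such vector over the points of Lemma~\ref{lem:ell} has loss at most $f(S^*)+E$.
\end{proof}

\section{Column Subset Selection Problem}
Column Subset Selection is SMLR with $Y=X$.
For a column normalized matrix, \cite{BLS} obtain the ratio $1+\delta$ with $O(\alpha k\ln(\rho/\delta))$ columns, starting from a separate $\rho$-approximation.
Theorem~\ref{thm:main} and Lemma~\ref{lem:circ} need no initial solution.
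They give $f(S)\le f(S^*)+E$ with $\lceil\alpha k\rceil+1$ columns when $X$ has full column rank, and with $\lceil\alpha^2k\rceil+1$ columns in general.
The accuracy $E$ affects only the running time.
Theorem~\ref{thm:hard} does not cover the case $Y=X$, so fewer columns may suffice there.

\end{document}
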